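\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sU}{\mathsf{U}}

\begin{document}

\title[Gravity-capillary waves with bounded data]{Local well-posedness of the gravity-capillary water wave system for bounded initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the water wave system with surface tension, in any dimension $d$ and over a smooth bottom of bounded depth, is locally well-posed for data that are bounded together with sufficiently many derivatives. No decay, periodicity or smallness is assumed, so bores and quasi-periodic waves are included. In uniformly local Sobolev spaces the solution loses $\frac d4+\varepsilon$ derivatives, and the number $\frac d4$ is optimal. The solution is built by repeatedly adding a decaying perturbation to a bounded background.
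\end{abstract}
\maketitle

\section{Introduction}

This paper concerns irrotational water waves under gravity and surface tension. In the formulation of Zakharov \cite{Zak} and Craig and Sulem \cite{CS}, the Cauchy problem on $\R_t\times\R^d_x$, $d\ge1$, reads
\begin{equation}\label{ww}
\begin{cases}
\eta_t=G(\eta)\psi,\\[2pt]
\psi_t=-g\eta+\nabla\cdot\dfrac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}-\dfrac{|\nabla\psi|^2}2+\dfrac{(G(\eta)\psi+\nabla\eta\cdot\nabla\psi)^2}{2(1+|\nabla\eta|^2)},\\[8pt]
(\eta,\psi)(0)=(\eta_0,\psi_0).
\end{cases}
\end{equation}
The fluid fills the region $-h(x)<y<\eta(t,x)$, the function $\psi$ is the trace of the velocity potential on the surface, and $G(\eta)$ is the Dirichlet--Neumann operator. We take $g>0$ and normalize the surface tension to one. The depth $h$ is a fixed function with $\inf h>0$ in $C_b^\infty(\R^d)$, the space of functions all of whose derivatives are bounded. We write $U=(\eta,\psi)$ and abbreviate the system to $U_t=F(U)$.

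Local well-posedness of \eqref{ww} is classical for data that decay at infinity or are periodic. A bore is of neither kind, nor is a sum of two wave trains with incommensurable wavelengths. In the absence of surface tension, Alazard, Burq, and Zuily \cite{ABZ16} solved the Cauchy problem for non-localized data in Kato's uniformly local spaces $H^s_{ul}$ \cite{Kat}. With surface tension the problem has, to our knowledge, remained open. A capillary wave of frequency $K$ travels with speed about $K^{1/2}$, so arbitrarily distant waves reach a given point in any positive time. This causes a loss of derivatives in $H^s_{ul}$, which the usual iteration for a quasilinear system cannot afford.

To state our results, we set
\[
\|U\|_{X^s}=\|\eta\|_{H^{s+1}}+\|\psi\|_{H^{s+\frac12}},\qquad
\|U\|_{Z^s}\sim\|\eta\|_{H^{s+1}_{ul}}+\|\nabla\psi\|_{H^{s-\frac12}_{ul}}.
\]
Thus $X^0$ is the energy space, and in $Z^s$ the potential may grow linearly. Fix
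\begin{equation}\label{indices}
n_0=2d+14,\qquad s_0=\tfrac32n_0=3d+21,\qquad r_0=\tfrac52d+20.
\end{equation}
By a \emph{solution} on $[0,T]$ we mean a function $U\in C^1([0,T]\times\R^d)$ that is bounded in $Z^{r_0}$, has $\inf(\eta+h)>0$, and satisfies \eqref{ww} pointwise.

\begin{thm}\label{main}
Given $M,\delta>0$, let $\mathcal D$ be the set of all $U_0$ with $\|U_0\|_{Z^{s_0}}\le M$ and $\eta_0+h\ge\delta$. There is $T\in(0,1]$ with the following properties.

$(a)$ For each $U_0\in\mathcal D$ there is exactly one solution $U$ on $[0,T]$.

$(b)$ Let $s\ge s_0$ and $0\le r<s-\frac d4$. On every $Z^s$-bounded subset of $\mathcal D$, the map $U_0\mapsto U$ is bounded and H\"older continuous from $Z^s$ to $C([0,T];Z^r)$.

$(c)$ If $U_0,U_0'\in\mathcal D$ and $U_0-U_0'\in X^0$, then
\[
\sup_{t\in[0,T]}\|U(t)-U'(t)\|_{X^0}\le C(M,\delta)\|U_0-U_0'\|_{X^0}.
\]
\end{thm}

Since $T$ does not depend on $s$, smooth bounded data stay smooth and bounded.

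\begin{cor}\label{smooth}
If $\eta_0,\nabla\psi_0\in C_b^\infty(\R^d)$ and $\inf(\eta_0+h)>0$, then for some $T>0$ there is a unique solution on $[0,T]$, and $\eta,\nabla\psi\in C_b^\infty([0,T]\times\R^d)$.
\end{cor}

In one dimension this covers bores such as $\eta_0=c_0\tanh$, $\psi_0'=c_1+c_2\tanh$ with $|c_0|<\inf h$. By part $(c)$, a finite-energy perturbation of such a wave remains a finite-energy perturbation. Almost periodicity is preserved as well, without any Diophantine condition.

\begin{cor}\label{ap}
Let $U_0\in\mathcal D$ and let $(\eta_0,\nabla\psi_0,h)$ be Bohr almost periodic. Then $(\eta,\nabla\psi)(t)$ is almost periodic for every $t\in[0,T]$, with frequencies in the module generated by those of $(\eta_0,\nabla\psi_0,h)$.
\end{cor}

Finally, the loss in Theorem \ref{main} is a feature of the equation. In particular, the lossless theorem of \cite{ABZ16} has no counterpart with surface tension.

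\begin{thm}\label{sharp}
Let $h\equiv1$, $s\ge s_0$ and $r>s-\frac d4$. For every sufficiently small $t_0>0$ there is a sequence of Schwartz data tending to zero in $Z^s$ whose solutions satisfy $\|U(t_0)\|_{Z^r}\to\infty$.
\end{thm}

\subsection{Review of the literature}
The Sobolev theory of water waves with surface tension goes back to Yosihara \cite{Yos} and Beyer and G\"unther \cite{BG}. Later contributions include \cite{AM,MZ,ABZ11,dPN}, and the book \cite{Lan13} gives an overview. These works treat decaying or periodic waves, or bounded fluid domains.

The result closest to ours is \cite{ABZ16}. It concerns pure gravity waves in finite depth, whose group velocity is bounded. Nguyen \cite{Ngu} complemented it with weighted contraction estimates, and Su \cite{Su} treated two-dimensional gravity waves that are the sum of a periodic and a decaying part. Wilkening and Zhao \cite{WZ1,WZ2} formulated the initial-value problem for spatially quasi-periodic gravity-capillary waves and studied it numerically. We know of no earlier existence theorem for \eqref{ww} with general bounded data, or with general quasi-periodic data.

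More is known for model equations. J\"ockel \cite{Joc} proved local well-posedness of the Benjamin--Ono equation for decaying perturbations of bounded backgrounds, and quasi-periodic data are treated in \cite{AA,Pap}. J.~Zhao \cite{Zha} obtained local well-posedness for bounded data for a class of dispersive equations, measuring each frequency on boxes whose size is its group velocity. For the cubic Schr\"odinger equation there are global results \cite{KWXZ,Kla}. In all these models the leading dispersive term has constant coefficients, whereas in \eqref{ww} it depends on the solution.

We require more regularity of the data and the bottom than \cite{ABZ16}, and we have not tried to lower $s_0$. Infinite depth and the endpoint $r=s-\frac d4$ are not treated.

\subsection{Sketch of the proof}
Our starting point is the method of \cite{Joc}. There the solution is split into a bounded background and a decaying perturbation, and the background enters the estimates only through $L^\infty$-based norms. A difference estimate at low regularity is then played against a bound at high regularity, as in Bona and Smith \cite{BS}. In \cite{Joc} the background must be known in advance. Here we generate it: each solution serves as the background for the next one, whose datum differs from it only far away.

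Let $Y^s$ be the version of $X^s$ that sees $\psi$ only through $\nabla\psi$, and let $w=e^{-\lambda\langle x-a\rangle}$. For a decaying solution $U$, and for the difference $V$ of two solutions, we prove
\[
\begin{cases}
\|U(t)\|_{Y^s}\lesssim\|U(0)\|_{Y^s},\\
\|wV(t)\|_{X^r}\lesssim\lambda^{-2r}\|wV(0)\|_{X^0}+\lambda^{2(s-r)}\sup_t\|V\|_{Y^s}.
\end{cases}
\]
The constants involve only supremum norms of about $\frac23s$ derivatives of the solutions. The second estimate expresses that only frequencies above $\lambda^{-2}$ cross a distance $\lambda^{-1}$ in unit time.

A bounded datum supported in a ball of radius $R$ has $Y^s$-norm $O(R^{d/2})$. Truncating it to a somewhat smaller ball around a point $a$ therefore changes the solution near $a$ by roughly $R^{-2(s-r)+d/2}$. For $r<s-\frac d4$ these errors are summable. An induction on $R$, carried out at all points $a$ at once, recovers the supremum norms and gives a lifespan independent of $R$.

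Several ingredients are borrowed. The formula for the linearized system is due to Lannes \cite{Lan05}. The Hessian of the Hamiltonian and time derivatives are used in energy estimates with surface tension by Rousset and Tzvetkov \cite{RT}; see also \cite[Chapter 9]{Lan13}. Finite-volume solutions at successive scales are compared, for instance, by Bourgain \cite{Bou}, and the link between frequency and box size underlies \cite{Zha}.

\subsection{Structure of the paper}
Section \ref{s2} introduces the spaces and constructs $G(\eta)$ for non-decaying functions. Section \ref{s3} contains estimates for the derivatives of $F$, from which Section \ref{s4} derives the two energy estimates. Theorem \ref{main} and its corollaries are proved in Section \ref{s5}, and Theorem \ref{sharp} in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We write $A\lesssim B$ for $A\le CB$. Constants may always depend on $d$, $g$, the regularity indices, $\inf h$, and the supremum norms of finitely many derivatives of $h$. They depend on $h$ in no other way.

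\subsection{Function spaces}
Fix $\varphi\in C_c^\infty(\R^d)$ equal to one on $[-2,2]^d$ and put $\varphi_a=\varphi(\cdot-a)$. For $U=(\eta,\psi)$ we define
\begin{align*}
\|U\|_{Y^s}&=\|\eta\|_{H^{s+1}}+\|\nabla\psi\|_{H^{s-\frac12}},\\
\|U\|_{Z^s(a)}&=\|\varphi_a\eta\|_{H^{s+1}}+\|\varphi_a\nabla\psi\|_{H^{s-\frac12}},\qquad \|U\|_{Z^s}=\sup_{a\in\R^d}\|U\|_{Z^s(a)},\\
|U|_k&=\|\eta\|_{C^{k,1/2}}+\|\nabla\psi\|_{C^{k-1,1/2}}.
\end{align*}
All H\"older norms include the supremum norm, and $\cC^k$ is the space defined by $|\cdot|_k$. These norms ignore constants added to $\psi$, which is a symmetry of \eqref{ww}. We set $X^\infty=\bigcap_sX^s$ and use the equivalent Hilbert norm on $X^s$ when convenient. We shall use interpolation in these scales, as well as the standard bounds
\begin{equation}\label{emb}
\|U\|_{Y^s}^2\sim\sum_{a\in\mathbb Z^d}\|U\|_{Z^s(a)}^2,\qquad |U|_k\lesssim\|U\|_{Z^r}\quad\text{if }r>k+\tfrac d2.
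\end{equation}
We call $U$ \emph{$(k,A)$-admissible} if $|U|_k\le A$ and $\eta+h\ge A^{-1}$. This is a convex condition. The choice \eqref{indices} ensures that
\begin{equation}\label{ind2}
n_0+5+\tfrac d2<r_0\le s_0-\tfrac32,\qquad r_0<s_0-\tfrac d4.
\end{equation}

Throughout, $w=e^{-\lambda\langle x-a\rangle}$ with $a\in\R^d$ and $0\le\lambda\le1$. The vector $\ell=(\nabla w/w,0)\in\R^{d+1}$ and all its derivatives are $O(\lambda)$.

\subsection{The Dirichlet--Neumann operator}
The substitution $y=\varrho(x,z):=\eta+z(\eta+h)$ identifies the fluid domain with $S=\R^d\times(-1,0)$. Put $\bn=(\nabla,\partial_z)$ and $e=(0,\dots,0,1)$. The harmonic potential $\Phi(x,y)$ becomes a function $\phi(x,z)$ with
\begin{equation}\label{pot}
\bn\cdot P\bn\phi=0,\qquad\phi|_{z=0}=\psi,\qquad e\cdot P\bn\phi|_{z=-1}=0,
\end{equation}
where
\[
P=\begin{pmatrix}\varrho_zI&-\nabla\varrho\\-\nabla\varrho^{T}&(1+|\nabla\varrho|^2)/\varrho_z\end{pmatrix}.
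\]
By definition, $G(\eta)\psi=e\cdot P\bn\phi|_{z=0}$. The next lemma singles out $\phi$ among functions of polynomial growth.

\begin{lem}\label{ell}
Let $P$ be a symmetric matrix function on $S$ with $A^{-1}\le P\le A$. There is $\lambda_0(A)\in(0,1]$ such that, for $\lambda\le\lambda_0$ and $wq\in L^2(S)$, exactly one $v$ satisfies $wv\in H^1(S)$, $v|_{z=0}=0$ and
\[
\int_SP\bn v\cdot\bn\xi=\int_Sq\cdot\bn\xi
\]
for all compactly supported $\xi\in H^1(S)$ vanishing at $z=0$. Moreover, $\|wv\|_{H^1}\lesssim\|wq\|_{L^2}$. The operator $\cR=\cR(P):q\mapsto\bn v$ is bounded on $L^2(S)$. For $k\ge2$ it is bounded on $C^{k-1,1/2}(\bar S)$, with a norm controlled by $A$ and $\|P\|_{C^{k-1,1/2}}$.
\end{lem}
\begin{proof}
For $u=wv$ the bilinear form becomes $\int_SP(\bn u-\ell u)\cdot(\bn\xi+\ell\xi)$. At $\xi=u$ it equals $\int_SP\bn u\cdot\bn u-(P\ell\cdot\ell)u^2$, which is coercive for small $\lambda$ by Poincar\'e's inequality in $z$. The Lax--Milgram lemma gives the first assertions, and $\lambda=0$ gives the $L^2$-bound. Taking $\lambda=\lambda_0$ and all centres $a$, we bound the $H^1$-norm of $v$ on every unit cylinder by $C\|q\|_{L^\infty}$. The local Schauder estimates for the Dirichlet and conormal problems \cite{ADN} finish the proof.
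\end{proof}

Writing $\phi=\psi+v$, and using uniqueness for the second identity, we find
\begin{equation}\label{res}
\bn\phi=(I-\cR P)(\nabla\psi,0),\qquad\cR(P')-\cR(P)=-\cR(P)(P'-P)\cR(P').
\end{equation}
So $\cR$ depends smoothly on $P$, with $D\cR[\dot P]=-\cR\dot P\cR$. The matrix $P$ is a smooth function of $(z,\eta,\nabla\eta,h,\nabla h)$.

We now regard $F$ as a function of the triple $\sU=(\eta,\psi,h)$, measuring the third component in $C^{k,1/2}$. A pair is identified with a triple whose third component is zero. The formulas \eqref{res} yield:

\begin{lem}\label{hol}
For $k\ge2$, the maps $\sU\mapsto\bn\phi\in C^{k-1,1/2}(\bar S)$ and $\sU\mapsto F\in C^{k-2,1/2}(\R^d)^2$ are smooth on the subset of $\cC^k$ where $\inf(\eta+h)>0$. They commute with translations in $x$. They and each of their derivatives are bounded on the set of $(k,A)$-admissible states.
\end{lem}

By \eqref{emb} and \eqref{ind2}, every solution is therefore Lipschitz in time with values in $\cC^{n_0+3}$, and hence $C^1$ in time with values in $\cC^{n_0+1}$.

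\section{Multilinear estimates}\label{s3}

In this section $U$ is $(5,A)$-admissible, and constants may depend on $A$. We do not assume that $U$ decays or solves \eqref{ww}. Let $\cL=\cL(U)$ be the derivative of $F$ at fixed bottom. For $W=(\zeta,\theta)$ and $W'=(\zeta',\theta')$ put
\[
\omega(W,W')=\int_{\R^d}\zeta\theta'-\theta\zeta',\qquad\cQ(W,W')=\omega(\cL W,W').
\]
Note that $|\omega(W,W')|\lesssim\|W\|_{X^{-3/2}}\|W'\|_{X^0}$. We first collect the three statements needed later.

\begin{lem}\label{multi}
Let $\sigma\in[0,2]$. If $j\ge1$ and $V_1$ is a pair, then
\begin{equation}\label{m1}
\|D^jF[V_1,\dots,V_j]\|_{X^{\sigma-3/2}}\lesssim\|V_1\|_{X^\sigma}\prod_{i\ge2}|V_i|_5.
\end{equation}
For $\sigma=0$ one may replace $|V_i|_5$ by $|V_i|_2$. If $j\ge0$ and all $V_i$ have the form $(0,0,h_i)$, then
\begin{equation}\label{m2}
\|D^jF[V_1,\dots,V_j]\|_{X^{\sigma-3/2}}\lesssim\|U\|_{Y^2}\prod_{i\ge1}|V_i|_5.
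\end{equation}
\end{lem}

\begin{lem}\label{gard}
The form $\cQ$ is symmetric and bounded on $X^0$, and
\begin{equation}\label{g1}
\cQ(W,W)\ge c\|W\|_{X^0}^2-C\|W\|_{X^{-1/2}}^2.
\end{equation}
For $\sigma\in\{0,\frac12\}$ and $W\in X^\sigma$ we have
\begin{equation}\label{g2}
\|W\|_{X^\sigma}\lesssim\|\cL W\|_{X^{\sigma-3/2}}+\|W\|_{X^{\sigma-1/2}}.
\end{equation}
\end{lem}

\begin{lem}\label{comm}
For $0<\lambda\le\lambda_0(A)$ and every pair $V\in\cC^5$,
\[
\|w\cL V-\cL(wV)\|_{X^0}\lesssim\lambda\|wV\|_{X^{1/2}}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{multi}]
We start with $\sigma=0$ and write $F=(F_1,F_2)$ in weak form. For $\Theta\in C_c^\infty(\bar S)$, equation \eqref{pot} gives
\[
\int_{\R^d}F_1\,\Theta|_{z=0}=\int_SP\bn\phi\cdot\bn\Theta.
\]
The vector field $\Phi_y\nabla_{x,y}\Phi-\frac12|\nabla_{x,y}\Phi|^2e$ is divergence free. On the surface, its product with $(-\nabla\eta,1)$ equals the sum of the last two terms of $F_2$. Testing it with the function given by $(1+z)\xi(x)$ in flat coordinates, we get
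\[
\int_{\R^d}F_2\,\xi=-\int_{\R^d}\Big(g\eta\xi+\frac{\nabla\eta\cdot\nabla\xi}{\sqrt{1+|\nabla\eta|^2}}\Big)+\int_S(q_0\xi+q_1\cdot\nabla\xi).
\]
Here $q_0$ and $q_1$ are quadratic forms in $\bn\phi$ whose coefficients are smooth functions of $(z,\eta,\nabla\eta,h,\nabla h)$.

Recall that $X^{-3/2}=H^{-1/2}\times H^{-1}$ and that functions in $H^{1/2}$ extend to $H^1(S)$. By duality, the product rule and Lemma \ref{hol}, estimate \eqref{m1} thus reduces to
\begin{equation}\label{m3}
\|D^j(\bn\phi)[V_1,\dots,V_j]\|_{L^2(S)}\lesssim\|V_1\|_{X^0}\prod_{i\ge2}|V_i|_2.
\end{equation}
Let $\zeta_i,\theta_i$ be the first two components of $V_i$. By \eqref{res}, the derivative in \eqref{m3} is a finite sum of strings of operators applied to $(\nabla\psi,0)$ or to some $(\nabla\theta_i,0)$. Each operator is $\cR$, or multiplication by $P$ or by a derivative of $P$. Exactly one factor involves $V_1$.

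If this factor is a derivative of $P$, its $L^2(S)$-norm is controlled by $\|\zeta_1\|_{H^1}$. The expression to its right is bounded in $C^{1,1/2}$, and the operators to its left are bounded on $L^2$. The remaining terms add up to
\[
D^{j-1}(I-\cR P)[V_2,\dots,V_j](\nabla\theta_1,0).
\]
For every $P$, the operator $I-\cR P$ annihilates gradients of functions vanishing at $z=0$. We may therefore replace $(\nabla\theta_1,0)$ by the gradient of an $H^1(S)$-extension of $\theta_1$, whose $L^2$-norm is $O(\|\theta_1\|_{H^{1/2}})$. This proves \eqref{m3}.

In the case of \eqref{m2}, every string is applied to $(\nabla\psi,0)\in L^2(S)$. The terms of $F_2$ without $\phi$ occur only for $j=0$ and are bounded by $\|\eta\|_{H^1}$. This settles $\sigma=0$, with $|V_i|_2$ in place of $|V_i|_5$ in both estimates.

For $\sigma=2$ we apply $\partial_x^\beta$ with $|\beta|\le2$. As $F$ commutes with translations, a derivative either falls on an existing argument or creates a new one, of the form $\partial_x^{\beta'}\sU$. For \eqref{m1} we use the case $\sigma=0$, keeping the derivative of $V_1$ in the first slot. For \eqref{m2} we split $\partial_x^{\beta'}\sU$ into $\partial_x^{\beta'}U$ and $(0,0,\partial_x^{\beta'}h)$. Whenever an argument $\partial_x^{\beta'}U$ occurs, we use \eqref{m1} with $\sigma=0$ and $\|\partial_x^{\beta'}U\|_{X^0}\lesssim\|U\|_{Y^2}$. Intermediate values of $\sigma$ follow by interpolation.
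\end{proof}

\begin{proof}[Proof of Lemma \ref{gard}]
Write $G=G(\eta)$, and let $\mathbf v$ and $B$ be the traces of $\nabla\Phi$ and $\Phi_y$ on the surface. The formula of \cite{Lan05} for $\cL$ holds without decay, as we briefly check. Under a variation $(\zeta,\theta)$, the derivative of $\Phi$ at a fixed point $(x,y)$ is harmonic, grows at most linearly, satisfies the Neumann condition at the bottom, and has trace $\theta-B\zeta$. Differentiating $G\psi=(\Phi_y-\nabla\eta\cdot\nabla\Phi)|_{y=\eta}$ and using $\Phi_{yy}=-\Delta_x\Phi$ gives the first line below. The second then follows from \eqref{ww}:
\begin{equation}\label{lin}
\begin{aligned}
(\cL W)_1&=G(\theta-B\zeta)-\nabla\cdot(\mathbf v\zeta),\\
(\cL W)_2&=BG(\theta-B\zeta)-\mathbf v\cdot\nabla\theta-(g+B\nabla\cdot\mathbf v)\zeta+\nabla\cdot(\mathsf K\nabla\zeta).
\end{aligned}
\end{equation}
The matrix $\mathsf K$ is the Hessian of $p\mapsto\sqrt{1+|p|^2}$ at $p=\nabla\eta$, so it is uniformly positive definite. In terms of the $L^2$-product,
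\begin{align*}
\cQ(W,W')={}&(G(\theta-B\zeta),\theta'-B\zeta')+(\mathbf v\zeta,\nabla\theta')+(\nabla\theta,\mathbf v\zeta')\\
&+((g+B\nabla\cdot\mathbf v)\zeta,\zeta')+(\mathsf K\nabla\zeta,\nabla\zeta').
\end{align*}
If $\phi,\phi'$ are the potentials of $f,f'\in H^{1/2}$, then $(Gf,f')=\int_SP\bn\phi\cdot\bn\phi'$. Hence $\cQ$ is symmetric. The trace and Poincar\'e inequalities give $(Gf,f)\ge c\|f\|_{H^{1/2}}^2-C\|f\|_{L^2}^2$. Since $|(\mathbf v\zeta,\nabla\theta)|\lesssim\|\zeta\|_{H^{1/2}}\|\theta\|_{H^{1/2}}$, we obtain \eqref{g1}. Boundedness follows from \eqref{m1}, and \eqref{g2} for $\sigma=0$ follows from \eqref{g1}.

For $\sigma=\frac12$, let $\tau_b$ be translation by $b$ with $|b|\le1$, and put $\Delta_b=\tau_b-1$. Then
\[
\cL(\sU)\Delta_bW=\Delta_b(\cL(\sU)W)-(\cL(\tau_b\sU)-\cL(\sU))\tau_bW.
\]
By \eqref{m1} with $j=2$, the last term is $O(|b|\,\|W\|_{X^0})$ in $X^{-3/2}$. We apply the case $\sigma=0$ to $\Delta_bW$, square, and integrate against $|b|^{-d-1}db$. The claim follows because
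\[
\|f\|_{H^{\mu+1/2}}^2\sim\|f\|_{H^\mu}^2+\int_{|b|\le1}\|\Delta_bf\|_{H^\mu}^2\frac{db}{|b|^{d+1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{comm}]
We have $X^{1/2}=H^{3/2}\times H^1$, so the differential operators in \eqref{lin} obey the claimed bound by the product rule. It remains to prove
\begin{equation}\label{cG}
\|wGf-G(wf)\|_{H^1}\lesssim\lambda\|wf\|_{H^1}.
\end{equation}
Let $wf\in H^{1/2}$, let $\phi$ and $\phi'$ be the potentials of $f$ and $wf$, and put $u=w\phi$. Lemma \ref{ell} gives $\|u\|_{H^1}\lesssim\|wf\|_{H^{1/2}}$. The difference $v=u-\phi'$ vanishes at $z=0$ and satisfies
\[
\bn\cdot P\bn v=\bn\cdot(P\ell u)+\ell\cdot P(\bn u-\ell u),\qquad e\cdot P(\bn v-\ell u)|_{z=-1}=0.
\]
For $m=1,2$, elliptic regularity yields $\|v\|_{H^{m+1}}\lesssim\lambda\|u\|_{H^m}$ and $\|\phi'\|_{H^m}\lesssim\|wf\|_{H^{m-1/2}}$. Taking first $m=1$ and then $m=2$, we conclude that
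\[
\|v\|_{H^{m+1}}+\lambda\|u\|_{H^m}\lesssim\lambda\|wf\|_{H^{m-1/2}}.
\]
Now $wGf-G(wf)=e\cdot P(\bn v-\ell u)|_{z=0}$. By the trace theorem, the linear map taking $wf$ to this function has norm $O(\lambda)$ on $H^{1/2}$ and on $H^{3/2}$. Interpolation gives \eqref{cG}.
\end{proof}

\section{Energy estimates}\label{s4}

We now state the two estimates announced in the introduction. Their constants depend on the solutions only through the number $A$. Throughout, $T\le1$.

\begin{lem}\label{E1}
Let $n\ge n_0$ be an integer and $s=\frac32n$. Let $U\in C([0,T];X^\infty)$ be a solution that is $(n+5,A)$-admissible at all times. Then
\[
\|U(t)\|_{Y^s}+\|U_t(t)\|_{X^{s-3/2}}\lesssim\|U(0)\|_{Y^s},\qquad t\in[0,T].
\]
\end{lem}

\begin{lem}\label{E2}
Let $s\ge\frac12$ and $0\le r\le s$. Let $U,U'$ be solutions on $[0,T]$ that are $(5,A)$-admissible at all times, and suppose that $V=(\zeta,\theta)=U-U'$ is bounded in $Z^s$. For $0<\lambda\le\lambda_0(A)$,
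\[
\sup_t\|wV\|_{X^r}\lesssim\lambda^{-2r}\|wV(0)\|_{X^0}+\lambda^{2(s-r)}\sup_t[V]_s,
\]
where $[V]_s:=\|w\zeta\|_{H^{s+1}}+\|w\nabla\theta\|_{H^{s-1/2}}$.
\end{lem}

By \eqref{emb}, the last quantity satisfies
\begin{equation}\label{br}
[V]_s\lesssim\min\{\|V\|_{Y^s},\ \lambda^{-d/2}\|V\|_{Z^s}\}.
\end{equation}

\subsection{The linearized system}
Given two curves $U,U'$, we put
\[
\bar\cL=\int_0^1\cL(U'+\vartheta(U-U'))\,d\vartheta,\qquad\text{so that}\quad F(U)-F(U')=\bar\cL(U-U').
\]

\begin{lem}\label{L}
Let $U,U'\in C^1([0,T];\cC^5)$ be $(5,A)$-admissible, with $|U_t|_2+|U_t'|_2\le A$. If $W\in C^1([0,T];X^0)\cap C([0,T];X^{3/2})$ satisfies $W_t=\bar\cL W+f$, then
\[
\|W(t)\|_{X^0}\lesssim\|W(0)\|_{X^0}+\int_0^t\|f\|_{X^0}\,dt'.
\]
\end{lem}
\begin{proof}
The form $\bar\cQ(W,W')=\omega(\bar\cL W,W')$ is an average of the forms in Lemma \ref{gard}. By \eqref{g1} and interpolation,
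\[
E:=\bar\cQ(W,W)+C_0\|W\|_{X^{-3/4}}^2\sim\|W\|_{X^0}^2
\]
for large $C_0$. Since $\bar\cQ$ is symmetric and $\bar\cQ(W,\bar\cL W)=\omega(\bar\cL W,\bar\cL W)=0$,
\[
\frac d{dt}\bar\cQ(W,W)=\omega((\partial_t\bar\cL)W,W)+2\bar\cQ(W,f).
\]
The first term on the right is $O(\|W\|_{X^0}^2)$ by \eqref{m1} with $j=2$ and $\sigma=0$. Moreover, the derivative of $\|W\|_{X^{-3/4}}^2$ is $O(\|W\|_{X^0}\|W_t\|_{X^{-3/2}})$. Altogether $E'\lesssim E+E^{1/2}\|f\|_{X^0}$, and Gronwall's lemma applies.
\end{proof}

\subsection{Proof of the first energy estimate}
For $\gamma=(k,\beta)$ write $\partial^\gamma=\partial_t^k\partial_x^\beta$ and $[\gamma]=\frac32k+|\beta|$. By Lemma \ref{hol} and the equation, $U$ is smooth in time with values in every $\cC^m$, and each time derivative costs two derivatives in this scale. Since $2k+|\beta|\le\frac43[\gamma]$, it follows that
\begin{equation}\label{low}
|\partial^\gamma U|_5\le C(A)\qquad\text{if }[\gamma]\le\tfrac s2.
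\end{equation}

Let $\gamma\ne0$ and $[\gamma]\le s$. The chain rule gives
\begin{equation}\label{dg}
\partial_t\partial^\gamma U=\cL\partial^\gamma U+f_\gamma.
\end{equation}
Here $f_\gamma$ is a sum of terms $D^jF[V_1,\dots,V_j]$, where each $V_i$ is $\partial^{\gamma_i}U$ or $(0,0,\partial^{\gamma_i}h)$, with $\gamma_i\neq0$ and $\sum\gamma_i=\gamma$. The argument $\partial^\gamma U$ itself does not occur. If all arguments are derivatives of $h$, we use \eqref{m2}. Otherwise we put the derivative of $U$ with the largest $[\gamma_i]$ into the first slot of \eqref{m1}, and \eqref{low} applies to the other derivatives of $U$. For $\sigma\in[0,2]$ this gives
\begin{equation}\label{fg}
\|f_\gamma\|_{X^{\sigma-3/2}}\lesssim\|U\|_{Y^2}+\sum_{0<\gamma'<\gamma}\|\partial^{\gamma'}U\|_{X^\sigma}.
\end{equation}

Define $u_0=\|U\|_{Y^s}$, $u_k=\|\partial_t^kU\|_{X^{s-3k/2}}$ for $1\le k\le n$, and $\cN=u_0+\dots+u_n$. For $\nu\in\{\frac12,\frac32\}$ we also use the weaker quantities
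\[
\cN_\nu=\|U\|_{Y^{s-\nu}}+\sum_{k=1}^{n-1}\|\partial_t^kU\|_{X^{s-\nu-3k/2}}.
\]
Fix $0\le k<n$ and write $s-\frac32k=m+\sigma$ with an integer $m\ge1$ and $\sigma\in\{0,\frac12\}$. We consider \eqref{dg} for all $\gamma=(k,\beta)\ne0$ with $|\beta|\le m$, and use it in two ways.

\emph{Upper bound.} We estimate the right-hand side of \eqref{dg} in $X^{\sigma-3/2}$ by \eqref{m1} and \eqref{fg}. If $k=0$, we also use \eqref{m2} with $j=0$ for $U_t$ itself. This yields $u_{k+1}\lesssim u_0+\dots+u_k$, and hence
\begin{equation}\label{up}
\cN\lesssim\|U\|_{Y^s}.
\end{equation}
The same bound with larger $n$ and $A$ shows that $U$ is smooth in time with values in $X^\infty$. In particular, Lemma \ref{L} can be applied to $\partial_t^nU$.

\emph{Lower bound.} We apply \eqref{g2} to $\partial^\gamma U$ and express $\cL\partial^\gamma U$ by \eqref{dg}. Every $\gamma'<\gamma$ has $[\gamma']+\sigma\le s-1$, so the right-hand side of \eqref{fg} is $O(\cN_{1/2})$. Thus $u_k\lesssim u_{k+1}+\cN_{1/2}$. By interpolation, $\cN_{1/2}\le\varepsilon\cN+C_\varepsilon\cN_{3/2}$, and we arrive at
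\begin{equation}\label{down}
\cN\lesssim u_n+\cN_{3/2}.
\end{equation}

It remains to follow the right-hand side of \eqref{down} in time. The fundamental theorem of calculus gives $\cN_{3/2}(t)\le\cN_{3/2}(0)+C\int_0^t\cN$. For $\gamma=(n,0)$, estimate \eqref{fg} with $\sigma=\frac32$ gives $\|f_\gamma\|_{X^0}\lesssim\cN$. Lemma \ref{L} with $U'=U$ therefore implies $u_n(t)\lesssim u_n(0)+\int_0^t\cN$. Lemma \ref{E1} now follows from \eqref{down}, Gronwall's lemma, and \eqref{up} at $t=0$. \qed

\subsection{Proof of the second energy estimate}
We have $V_t=\bar\cL V$. The function $W=wV$ has the regularity required in Lemma \ref{L} and solves
\[
W_t=\bar\cL W+\big(w\bar\cL V-\bar\cL(wV)\big).
\]
Lemmata \ref{L} and \ref{comm} give
\begin{equation}\label{W}
\|W(t)\|_{X^0}\lesssim\|W(0)\|_{X^0}+\int_0^t\lambda\|W\|_{X^{1/2}}\,dt'.
\end{equation}
Splitting at frequency $\lambda^{-2}$, we have
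\begin{equation}\label{split}
\|W\|_{X^\mu}\lesssim\lambda^{-2\mu}\|W\|_{X^0}+\lambda^{2(s-\mu)}\|W\|_{X^s},\qquad0\le\mu\le s.
\end{equation}
The identity $\nabla(w\theta)=w\nabla\theta+(\nabla w/w)w\theta$ and interpolation show that $\|W\|_{X^s}\lesssim\|W\|_{X^0}+[V]_s$. Using \eqref{split} with $\mu=\frac12$, we bound the integrand in \eqref{W} by $C\|W\|_{X^0}+C\lambda^{2s}[V]_s$. Gronwall's lemma proves Lemma \ref{E2} for $r=0$, and \eqref{split} with $\mu=r$ gives the general case. \qed

\section{Proof of Theorem \ref{main}}\label{s5}

We first recall the theory for decaying data. We then bound decaying solutions uniformly in the size of the support of their data, and finally pass to the limit. Without loss of generality, $\delta\le\inf h$.

\subsection{Local well-posedness for decaying initial data}
Existence and uniqueness in the following statement are due to Alazard, Burq, and Zuily \cite{ABZ11}. The independence of the lifespan from the Sobolev index and the last assertion follow from the blow-up criterion of de Poyferr\'e and Nguyen \cite{dPN}. Both papers allow a general bottom, and their variational definition of $G(\eta)$ agrees with ours by Lemma \ref{ell} with $\lambda=0$.

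\begin{pro}\label{known}
Let $U_0\in X^\infty$ with $\inf(\eta_0+h)>0$. Then \eqref{ww} has a unique maximal solution $U\in C([0,T^*);X^\infty)$ with $\inf_x(\eta+h)>0$ at each time. If $T^*<\infty$, then $\|U(t)\|_{X^{s_0}}+(\inf_x(\eta+h))^{-1}$ is unbounded on $[0,T^*)$.
\end{pro}

Lemma \ref{E1} bounds $\|U\|_{Y^{s_0}}$ and $\|U_t\|_{L^2}$, and with them $\|U\|_{X^{s_0}}$. Consequently, for times up to one, such a solution continues as long as it is $(n_0+5,A)$-admissible for some fixed $A$.

\subsection{Uniform estimates for decaying solutions}
We shall truncate the data many times, so each truncation may increase the norms only slightly. Because $\psi$ can grow linearly, this calls for logarithmic cutoffs. Let $\chi:\R\to[0,1]$ be smooth, equal to one on $(-\infty,0]$ and to zero on $[1,\infty)$. For $j\ge3$ set
\begin{gather*}
R_j=e^{j^3},\qquad\chi_j(x)=\chi\Big(\frac{\log|x|-\log R_{j-1}}{\log R_j-\log R_{j-1}}\Big),\\
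\cT_{j,a}U=\chi_j(\cdot-a)\,(\eta,\psi-\psi(a)).
\end{gather*}
We use the same formula for $R_1$ and $R_2$.

\begin{lem}\label{trunc}
The operator $\cT_{j,a}$ preserves the condition $\eta+h\ge\delta$. For $s\ge s_0$ it satisfies $\|\cT_{j,a}U\|_{Z^s}\le(1+C_sj^{-2})\|U\|_{Z^s}$.
\end{lem}
\begin{proof}
The first claim follows by convexity from $h\ge\delta$. For the second, take $a=0$ and note that $|\partial^\beta\chi_j(x)|\lesssim j^{-2}\langle x\rangle^{-1}$ for $\beta\ne0$. On the support of $\varphi_b$, the function $\chi_j$ differs from the constant $\chi_j(b)\in[0,1]$ by $O(j^{-2})$ in every $C^k$-norm. This takes care of $\chi_j\eta$ and $\chi_j\nabla\psi$. The remaining term is $(\psi-\psi(0))\nabla\chi_j$. On the support of $\varphi_b$, the first factor is $O(\langle b\rangle\|U\|_{Z^s})$ in $H^{s-1/2}$, and the second is $O(j^{-2}\langle b\rangle^{-1})$ in every $C^k$-norm.
\end{proof}

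Fix a smooth $U_0\in\mathcal D$. Let $\cF_j$ be the set of all data
\[
\cT_{j,a_j}\cT_{j+1,a_{j+1}}\cdots\cT_{J,a_J}U_0,\qquad J\ge j,\quad a_j,\dots,a_J\in\R^d.
\]
Then $\cT_{j,0}U_0\in\cF_j$ and $\cT_{j,a}\cF_{j+1}\subset\cF_j$. Each element of $\cF_j$ is smooth, is supported in a ball of radius $R_j$, and has $\eta+h\ge\delta$. Since $\sum j^{-2}<\infty$, Lemma \ref{trunc} and \eqref{emb} give
\begin{equation}\label{fam}
\|\tilde U_0\|_{Z^s}\lesssim\|U_0\|_{Z^s},\qquad\|\tilde U_0\|_{Y^s}\lesssim R_j^{d/2}\|U_0\|_{Z^s}\qquad(\tilde U_0\in\cF_j,\ s\ge s_0).
\end{equation}
By a \emph{solution from $\cF_j$} we mean the solution of Proposition \ref{known} with datum in $\cF_j$. The next lemma compares such a solution with its background on the preceding scale.

\begin{lem}\label{step}
Let $s\ge1$ and $0\le r<s-\frac d4$. Let $U$ be a solution from $\cF_{j+1}$ and let $U'$ be the solution with datum $\cT_{j,a}U(0)$. Suppose that on $[0,T']$, $T'\le1$, both exist, are $(5,A)$-admissible, and have $Y^s$-norm at most $LR_{j+1}^{d/2}$. Then
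\[
\sup_{t\le T'}\|U(t)-U'(t)\|_{Z^r(a)}\le C(A,L,r,s)\,j^{-2}.
\]
\end{lem}
\begin{proof}
For bounded $j$ the claim follows from the $Y^s$-bounds. We may thus assume $\lambda:=R_{j-2}^{-1}\le\lambda_0(A)$. Subtract the constant $\psi(0,a)$ from the second component of $U$ and put $V=U-U'$. Then $V(0)$ vanishes for $|x-a|\le R_{j-1}$, and $|V(0)|+|\nabla V(0)|\lesssim\langle x-a\rangle$. Hence
\[
\|wV(0)\|_{X^0}\lesssim\lambda^{-1-d/2}e^{-\lambda R_{j-1}/2}.
\]
Lemma \ref{E2} and \eqref{br} imply
\[
\|V(t)\|_{Z^r(a)}\lesssim\|wV(t)\|_{X^r}\lesssim R_{j-2}^{2r+1+d/2}\exp\Big(-\frac{R_{j-1}}{2R_{j-2}}\Big)+R_{j-2}^{-2(s-r)}R_{j+1}^{d/2}.
\]
As $R_{j-1}/R_{j-2}\ge e^{(j-1)^2}$, the first term decays faster than any power of $j$. The second equals $\exp\big(\frac d2(j+1)^3-2(s-r)(j-2)^3\big)$, and it does so too because $2(s-r)>\frac d2$.
\end{proof}

\begin{pro}\label{unif}
There are $j_0$, $A$ and $T_1\in(0,1]$, depending only on $M$ and $\delta$, such that for $j\ge j_0$ all solutions from $\cF_j$ exist on $[0,T_1]$ and are $(n_0+5,A)$-admissible there. If $s=\frac32n$ with an integer $n\ge n_0$, and $0\le r<s-\frac d4$, then they satisfy
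\begin{equation}\label{Zr}
\sup_{t\le T_1}\|U(t)\|_{Z^r}\le C(r,s,M,\delta,\|U_0\|_{Z^s}).
\end{equation}
\end{pro}
\begin{proof}
\emph{Uniform lifespan.} Choose $\varepsilon_0\in(0,1]$ so that $\|(\zeta,\theta)\|_{Z^{r_0}}\le\varepsilon_0$ implies $|\zeta|\le\delta/2$. For a solution $U$ from $\cF_j$, call $[0,T']\subset[0,1]$ \emph{good} if $U$ exists on it and
\[
m(U,T'):=\sup_{t\le T'}\|U(t)-U(0)\|_{Z^{r_0}}\le\varepsilon_0.
\]
On a good interval, $U$ is $(n_0+5,A)$-admissible with $A=A(M,\delta)$, by \eqref{fam} and \eqref{ind2}. Lemma \ref{E1} then gives
\begin{equation}\label{good}
\|U\|_{Y^{s_0}}+\|U_t\|_{X^{s_0-3/2}}\le LR_j^{d/2},\qquad L=L(M,\delta).
\end{equation}
If $m(U,T')\le\varepsilon_0/2$ for every good subinterval of $[0,T_1]$, then $[0,T_1]$ is itself good. This follows by continuity and the remark after Proposition \ref{known}.

Let $C_*=C(A,L,r_0,s_0)$ be the constant of Lemma \ref{step}, and choose $j_0\ge3$ with $2C_*\sum_{j\ge j_0}j^{-2}\le\varepsilon_0/4$. For solutions from $\cF_{j_0}$, estimate \eqref{good} and $r_0\le s_0-\frac32$ give $m(U,T')\lesssim T'LR_{j_0}^{d/2}$ on good intervals. We choose $T_1$ so that this is at most $\varepsilon_0/4$ for $T'\le T_1$.

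We claim that $[0,T_1]$ is good for every solution from $\cF_j$, $j\ge j_0$, and that
\begin{equation}\label{ind}
m(U,T_1)\le\frac{\varepsilon_0}4+2C_*\sum_{j_0\le i<j}i^{-2}\le\frac{\varepsilon_0}2.
\end{equation}
This holds for $j=j_0$. Assume it for $j$, and let $U$ be a solution from $\cF_{j+1}$ with a good interval $[0,T']\subset[0,T_1]$. For any $a\in\R^d$, the solution $U'$ with datum $\cT_{j,a}U(0)$ is a solution from $\cF_j$. Lemma \ref{step}, used at the times $0$ and $t\le T'$, gives
\[
\|U(t)-U(0)\|_{Z^{r_0}(a)}\le m(U',T_1)+2C_*j^{-2}.
\]
Taking the supremum in $a$, we obtain the bound \eqref{ind} with $j+1$ on $[0,T']$. Hence $[0,T_1]$ is good, and the induction is complete.

\emph{Higher norms.} Suppose that, for some real $s\ge s_0$, all solutions from all $\cF_j$, $j\ge j_0$, satisfy
\begin{equation}\label{Ys}
\|U(t)\|_{Y^s}\le L'R_j^{d/2}
\end{equation}
on the time interval considered. Let $0\le r<s-\frac d4$, and let $z_j$ be the supremum of their $Z^r$-norms for fixed $j$. Then $z_{j_0}\lesssim L'R_{j_0}^{d/2}$, and Lemma \ref{step} gives $z_{j+1}\le z_j+Cj^{-2}$. So \eqref{Ys} implies a uniform bound in $Z^r$.

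For $n=n_0$, the bound \eqref{Ys} is contained in \eqref{good}. For $n>n_0$ we have
\[
n+5+\tfrac d2<\tfrac32(n-1)-\tfrac d4.
\]
Therefore \eqref{Zr} for $n-1$ and \eqref{emb} bound $|U|_{n+5}$ uniformly. Lemma \ref{E1} and \eqref{fam} then give \eqref{Ys} for $s=\frac32n$. This proves \eqref{Zr} by induction on $n$.
\end{proof}

\subsection{Local well-posedness for bounded initial data}
We use the following compactness property.

\begin{lem}\label{cpt}
Let $U^m$ be solutions on $[0,T]$ with depths $h^m$. Assume that $h^m$ is bounded in $C_b^\infty$, that $U^m$ is bounded in $L^\infty([0,T];Z^r)$ for some $r\ge r_0$, and that $\eta^m+h^m$ is uniformly bounded away from zero. Suppose that $(U^m(0),h^m)\to(U_0,h)$ locally uniformly. Then a subsequence converges locally uniformly, together with its spatial derivatives up to order five, to a solution with datum $U_0$ and depth $h$. The limit obeys the same bounds.
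\end{lem}
\begin{proof}
By Lemma \ref{hol}, $U^m_t$ is bounded in $C^{n_0+3,1/2}$. The Arzel\`a--Ascoli theorem provides a limit $U$, and the bounds pass to it by weak lower semicontinuity. At a fixed time, $\phi^m-\psi^m$ vanishes at $z=0$ and has a gradient bounded in $C^{1,1/2}(\bar S)$. Each local limit is bounded and solves the limiting elliptic problem, so it equals $\phi-\psi$ by Lemma \ref{ell}. Thus $F(U^m(t))\to F(U(t))$ pointwise and boundedly, and $U(t)=U_0+\int_0^tF(U)\,dt'$. By Lemma \ref{hol} the integrand is continuous in time, so $U$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness and part $(c)$.} Let $V$ be the difference of two solutions that are $(5,A)$-admissible. Lemma \ref{E2} with $r=0$, $s=r_0$ and \eqref{br} give
\[
\|wV(t)\|_{X^0}\lesssim\|V(0)\|_{X^0}+\lambda^{2r_0-d/2}\sup_t\|V\|_{Z^{r_0}}.
\]
Letting $\lambda\to0$, we find $\|V(t)\|_{X^0}\le C(A)\|V(0)\|_{X^0}$. This proves uniqueness. It also proves $(c)$, because the solutions constructed next have $A=A(M,\delta)$.

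\emph{Existence.} Let $U_0\in\mathcal D$ and let $U_0^m$ be its convolution with a nonnegative, compactly supported mollifier at scale $1/m$. This does not increase any $Z^s$-norm, and $\eta_0^m+h\ge\delta/2$ for large $m$. Consider the solutions with data $\cT_{m,0}U_0^m+(0,\psi_0^m(0))$. By Proposition \ref{unif} they exist up to the time $T_2(M,\delta):=T_1(M,\delta/2)$ and obey \eqref{Zr}. Lemma \ref{cpt} produces a solution with datum $U_0$, which satisfies \eqref{Zr} whenever $s\in\frac32\mathbb N$ and $s\ge s_0$. If $U_0\in X^\infty$, it coincides with the solution of Proposition \ref{known}, by uniqueness and the continuation criterion.

\emph{Intermediate regularity.} Let $\frac32(n-1)<s<\bar s:=\frac32n$ with $n>n_0$. By the preceding step, it suffices to prove \eqref{Zr} for solutions $U$ from $\cF_j$. We use the Bona--Smith argument.

Let $\Pi_{\le K}$ be a smooth Fourier cutoff to $|\xi|\lesssim K$, and let $U^K$ be the solution with datum $\Pi_{\le K}U(0)$. Convolution with an integrable kernel is bounded on every $Z^\mu$. So for $K\ge K_0(M,\delta)$ these data have $Z^{s_0}$-norm at most $C_0M$, satisfy $\eta+h\ge\delta/4$, and are bounded in $Z^{\bar s-3/2}$. The constant $C_0$ does not depend on $s$. We finally fix
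\[
T=\min\{T_2(M,\delta),\,T_2(C_0M,\delta/4)\}.
\]
The case already proved bounds $|U^K|_{n+5}$ on $[0,T]$. Lemma \ref{E1}, the $X^0$-estimate above, and \eqref{fam} now give
\[
\|U^K(t)\|_{Y^{\bar s}}\lesssim K^{\bar s-s}R_j^{d/2},\qquad\|U(t)-U^K(t)\|_{X^0}\lesssim K^{-s}R_j^{d/2}.
\]
Hence the part of $U(t)$ at frequency $K\ge K_0$ is $O(K^{-s}R_j^{d/2})$ in $X^0$. Lower frequencies are controlled by \eqref{good}. Thus \eqref{Ys} holds for every index $s'\in[s_0,s)$, and it implies a uniform bound in $Z^r$ for each $r<s-\frac d4$.

\emph{Continuity.} Solutions are Lipschitz in time with values in $Z^1$. Let $V$ be the difference of two solutions with data in $\mathcal D$, and put $\varepsilon=\|V(0)\|_{Z^{r_0}}$. Given $a$, add a constant to one of the potentials so that the second component of $V(0)$ vanishes at $a$. Then $\|wV(0)\|_{X^0}\lesssim\lambda^{-1-d/2}\varepsilon$. Lemma \ref{E2} and \eqref{br} give, for all $\lambda\le\lambda_0$,
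\[
\|V(t)\|_{Z^1}\lesssim\lambda^{-3-d/2}\varepsilon+\lambda^{2(r_0-1)-d/2}.
\]
Optimizing in $\lambda$, we get $\|V(t)\|_{Z^1}\lesssim\varepsilon^\kappa$ for some $\kappa>0$. Interpolation with the bound in $Z^{r'}$, where $\max\{r,1\}<r'<s-\frac d4$, yields both the continuity in time and the H\"older continuity asserted in $(b)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{smooth} and \ref{ap}]
Corollary \ref{smooth} follows from Theorem \ref{main} for all $s$, with Lemma \ref{hol} supplying the time derivatives.

For Corollary \ref{ap}, let $\mathbb H$ be the hull of $\mathbf f=(\eta_0,\nabla\psi_0,h)$, that is, the compact closure of its translates in the supremum norm. Each element of $\mathbb H$ consists of a datum, normalized by $\psi_0(0)=0$, and a depth, and these obey the same bounds as $\mathbf f$. The corresponding solutions therefore exist on $[0,T]$ with uniform bounds. By Lemma \ref{cpt} and uniqueness, the value of $(\eta,\nabla\psi)$ at $(t,0)$ is a continuous function $\mathbf u_t$ on $\mathbb H$. By translation invariance, the solution for $\mathbf f$ satisfies $(\eta,\nabla\psi)(t,x)=\mathbf u_t(\mathbf f(\cdot+x))$. A function of this form is almost periodic, with frequencies in the module of $\mathbf f$.
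\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s6}

We let a capillary wave of high frequency $K$ focus at time $t_0$. We may assume $r\le s$. Fix $t_0\in(0,T]$, where $T$ is the time of Theorem \ref{main} for $M=1$ and $\delta=\frac12$.

At the rest state we have $G(0)=G_0:=|D|\tanh|D|$. Put $\Omega=((g-\Delta)G_0)^{1/2}$. Choose a real Schwartz function $\rho\ne0$ with Fourier support in $1<|\xi|<2$, and let $\theta_K=K^{d/2}\rho(K\cdot)$. Then
\[
W(t)=\big(G_0\Omega^{-1}\sin((t-t_0)\Omega)\theta_K,\ \cos((t-t_0)\Omega)\theta_K\big)
\]
solves $W_t=\cL(0)W$ with $W(t_0)=(0,\theta_K)$. By Bernstein's inequality,
\[
\|W\|_{X^{3/2}}\lesssim K^2,\qquad|W|_5+|W_t|_2\lesssim K^{6+d/2}.
\]
On the annulus $1\le|\xi|\le2$, the symbol $K^{-3/2}\Omega(K\xi)$ converges smoothly to $|\xi|^{3/2}$, whose Hessian is nondegenerate. Stationary phase therefore bounds the second component of $\partial_x^\beta W(0)$ in $L^\infty$ by $CK^{|\beta|+d/2-3d/4}$, with $C$ depending on $t_0$. The first component is smaller by a factor $K^{-1/2}$. It follows that
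\[
\|W(0)\|_{Z^s}\lesssim K^{s+\frac12-\frac d4}.
\]

Choose $0<\kappa<\min\{1,r-s+\frac d4\}$ and put $\varepsilon=K^{\kappa-r-1/2}$. The Schwartz data $\varepsilon W(0)$ tend to zero in $Z^s$ as $K\to\infty$. Let $U$ be the corresponding solution, which lies in $C([0,T];X^\infty)$. Since $r>s_0-\frac d4$, we have $\varepsilon K^{8+d/2}\to0$. In particular, $\varepsilon W$ satisfies the hypotheses of Lemma \ref{L}. Taylor's formula and \eqref{m1} with $\sigma=\frac32$ give
\[
\|F(\varepsilon W)-\varepsilon\cL(0)W\|_{X^0}\lesssim\varepsilon^2K^{8+d/2}=o(\varepsilon).
\]
Applying Lemma \ref{L} to $U-\varepsilon W$, with $U'=\varepsilon W$, we obtain
\[
\|\psi(t_0)-\varepsilon\theta_K\|_{L^2}=o(\varepsilon).
\]

Let $\Pi_K$ be a smooth Fourier cutoff to $|\xi|\sim K$ with $\Pi_K\theta_K=\theta_K$. For large $K$ we then have $\|\Pi_K\psi(t_0)\|_{L^2(|x|\le1)}\gtrsim\varepsilon$. On the other hand, write
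\[
\Pi_K\psi=\Pi_K\Delta^{-1}\nabla\cdot(\varphi\nabla\psi)+\Pi_K\Delta^{-1}\nabla\cdot((1-\varphi)\nabla\psi).
\]
The first term is $O(K^{-r-1/2}\|U\|_{Z^r})$ in $L^2$. On $|x|\le1$, the second is $O(K^{-N}\|\nabla\psi\|_{L^\infty})$ for every $N$, because the kernel decays rapidly. We conclude that
\[
\|U(t_0)\|_{Z^r}\gtrsim\varepsilon K^{r+1/2}=K^\kappa\to\infty.\qed
\]

\end{document}
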